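\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\newcommand{\red}{\mathrm{red}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[The Existence of \'Etale Contractible Varieties]{The Existence of \'Etale
Contractible Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct \'etale contractible normal varieties in every dimension at least
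three, over every algebraically closed field of characteristic $p>0$ other than
$\overline{\F}_p$. This answers the existence question raised by Holschbach,
Schmidt and Stix, who ruled out smooth varieties and normal surfaces. It follows
that over such a field every connected finite CW complex occurs as the \'etale
homotopy type of a variety. We also construct a contractible non-normal surface,
and show that no example of positive dimension is quasi-projective.
\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$. A \emph{variety} is
a separated $k$-scheme of finite type. A connected variety $U$ is \emph{\'etale
contractible} if all homotopy pro-groups of its \'etale homotopy type vanish. If
such a $U$ is open in a smooth connected projective variety $X$, then it is a
point. Indeed, by Artin-Schreier theory every function on $U$ has the form
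$g^p-g$, so its pole orders on $X$ are infinitely $p$-divisible, and it is
constant. On the other hand $X$ is simply connected, so $\Pic X$ and its quotient
$\Pic U$ are finitely generated. By Kummer theory $\Pic U$ is $\ell$-divisible for
primes $\ell\neq p$, hence finite. Thus $\OO_U$ is ample, and the functions on $U$
separate its points.

Holschbach, Schmidt and Stix \cite[\S1]{HSS} raise the question whether there is a
nontrivial \'etale contractible variety in positive characteristic. They prove
that an \'etale contractible normal variety is a point if it has a big Cartier
divisor (for instance if it is smooth), or if its dimension is at most two
\cite[Thm.~2]{HSS}. Our main result, established in Section \ref{sec:normal}, is
that examples exist in all remaining dimensions.

\begin{theorem}\label{thm:normal}
Let $k$ be an algebraically closed field of characteristic $p>0$ which is not
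algebraic over $\F_p$. For every $n\geq 3$ there is an \'etale contractible normal
variety of dimension $n$ over $k$.
\end{theorem}

The closest earlier examples are the complete toric threefolds with trivial Picard
group discussed in \cite[\S2.4]{HSS}. They are simply connected and have
$H^2(-,\Z_\ell(1))=0$, but like all complete varieties they have nonzero
cohomology in top degree. A contractible variety of positive dimension therefore
has a boundary, and the difficulty is to prevent this boundary from creating wild
coverings or $\F_p$-cohomology. In Section \ref{sec:tools} we show that neither
appears for the total space of $N^{\oplus r}$, where $N$ is a non-torsion line
bundle of degree zero on an elliptic curve. This space has the homotopy type of
its zero section. We then modify it birationally so that the zero section can be
contracted. The new homology classes are killed by contracting further curves, in
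the manner of Hironaka's non-projective threefold \cite[App.~B, 3.4.1]{Hartshorne},
on which an effective curve is numerically trivial.

A contractible variety with two marked points can serve as a unit interval. In
Section \ref{sec:types} this leads to the following realization theorem. No prime
is discarded in it, and no completion is taken.

\begin{theorem}\label{thm:types}
Let $k$ be as in Theorem \ref{thm:normal}. Every connected finite CW complex is
weakly equivalent to the \'etale homotopy type of a reduced, possibly reducible,
variety over $k$.
\end{theorem}

Section \ref{sec:nonnormal} examines the results of \cite{HSS} without the
assumption of normality. The obstruction for surfaces disappears, while the one
for quasi-projective varieties persists.

\begin{theorem}\label{thm:nonnormal}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $k$ is not algebraic over $\F_p$, there is an \'etale contractible
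integral surface over $k$, with normalization $\PP^1\times\A^1$.
\item An \'etale contractible quasi-projective variety over $k$ has dimension
zero. In particular, no curve is \'etale contractible.
\end{enumerate}
\end{theorem}

The proof of the second assertion relies on the finiteness of simplicial
N\'eron-Severi groups from \cite{Kindler}. We do not decide whether contractible
varieties of positive dimension exist over $\overline{\F}_p$ itself, see Remark
\ref{rem:end}.

\section{Contractions and Bundles of Degree Zero}\label{sec:tools}
Cohomology is \'etale cohomology unless stated otherwise, and $\pi_1$ is the
profinite fundamental group. The letter $\ell$ denotes a prime different from $p$,
and we identify $\mu_\ell$ with $\F_\ell$. A \emph{weak equivalence} is a map
inducing isomorphisms on all homotopy pro-groups. We need the following facts from
\cite{AM}.

\begin{theorem}\label{thm:AM}
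Let $X$ be a connected variety.
\begin{enumerate}
\item The fundamental pro-group of the \'etale homotopy type of $X$ classifies
torsors under discrete groups, and its cohomology with local coefficients is the
cohomology of the corresponding locally constant sheaves. The same holds for any
pointed, connected, locally connected site, see \cite[\S\S9, 10]{AM}.
\item A map of pointed connected pro-homotopy types is a weak equivalence if and
only if it induces isomorphisms on fundamental pro-groups and on cohomology with
all local coefficients, see \cite[Thm.~4.3, Cor.~4.4]{AM}.
\item If $X$ is normal, its homotopy pro-groups are profinite, see
\cite[Thm.~11.1]{AM}. In particular $H^j(X,\Q)=0$ for $j>0$.
\end{enumerate}
\end{theorem}

Cohomology commutes with filtered colimits of coefficients. Hence $X$ is \'etale
contractible if and only if all torsors under discrete groups on $X$ are trivial,
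and $H^j(X,A)=0$ for $j>0$ and every prime field $A$. For normal $X$ it is enough
that $\pi_1(X)=1$ and that this vanishing holds for the finite prime fields.

\begin{lemma}\label{lem:MV}
Let $c:X'\to X$ be a proper morphism of varieties which is an isomorphism over the
complement of a closed subset $Z$, and put $Z'=c^{-1}(Z)$. Let $\mathcal F$ be an
abelian sheaf on $X$. If $\mathcal F$ is torsion, or if $c$ is finite, there is a
long exact sequence
\[
\cdots\to H^j(X,\mathcal F)\to H^j(X',\mathcal F)\oplus H^j(Z,\mathcal F)\to
H^j(Z',\mathcal F)\to H^{j+1}(X,\mathcal F)\to\cdots.
\]
If $c$ is finite and $\mathcal F$ is a sheaf of sets, then
$\mathcal F=\mathcal F_{X'}\times_{\mathcal F_{Z'}}\mathcal F_Z$, where
$\mathcal F_W$ denotes the direct image on $X$ of the pullback of $\mathcal F$ to
$W$.
\end{lemma}
\begin{proof}
The last formula can be checked on stalks, where it is clear both on $Z$ and off
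$Z$. For abelian sheaves the same check, using proper base change, shows that the
corresponding square of derived direct images is homotopy cartesian.
\end{proof}

Our contractions will be defined on open subsets and then glued.

\begin{lemma}\label{lem:glue}
Let $X$ be an integral normal variety, and let $g_\alpha:\Omega_\alpha\to
T_\alpha$ be finitely many proper, generically finite morphisms from open subsets
of $X$ to varieties. Let $\Gamma_\alpha\subset\Omega_\alpha$ be the locus where
$g_\alpha$ is not quasi-finite. Assume that the $\Gamma_\alpha$ are closed in $X$
and pairwise disjoint, and let $\Gamma$ be their union. Then there is a proper
birational morphism $c:X\to U$ to a normal variety such that
\begin{enumerate}
\item $c$ maps $X\setminus\Gamma$ isomorphically onto $U\setminus c(\Gamma)$,
\item the fibers of $c$ over closed points of $c(\Gamma)$ are, as sets, the
connected components of the closed fibers of the maps $g_\alpha|_{\Gamma_\alpha}$.
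\end{enumerate}
\end{lemma}
\begin{proof}
Replace $g_\alpha$ by its Stein factorization. Then $T_\alpha$ is normal, the
fibers of $g_\alpha$ are connected, and
$\Omega_\alpha\setminus\Gamma_\alpha\cong T_\alpha\setminus
g_\alpha(\Gamma_\alpha)$ by Zariski's Main Theorem. For $\beta\neq\alpha$ the set
$g_\alpha(\Omega_\alpha\cap\Gamma_\beta)$ is closed and disjoint from
$g_\alpha(\Gamma_\alpha)$. After deleting it and its preimage, we may assume that
$\Omega_\alpha\cap\Gamma_\beta=\emptyset$.

Glue each $T_\alpha$ to $X\setminus\Gamma$ along
$\Omega_\alpha\setminus\Gamma_\alpha$. This gives a normal $k$-scheme $U$ of
finite type and a surjection $c:X\to U$ with the stated fibers. It is proper,
because properness is local on the target. The diagonal of $U$ is the image of the
diagonal of $X$ under the proper map $c\times c$. So it is closed, and $U$ is
separated.
\end{proof}

For the rest of this section, and in Sections \ref{sec:normal} and
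\ref{sec:types}, assume that $k$ is not algebraic over $\F_p$. Fix an elliptic
curve $E$ over $k$ and a non-torsion line bundle $N$ of degree zero on it. Such
pairs exist: on a curve defined over $\F_p$, a point with a transcendental
coordinate has infinite order. For $r\geq1$ let
\[B_r:=\Spec_E\Sym\bigl((N^{-1})^{\oplus r}\bigr)\]
be the total space of $N^{\oplus r}$, and $\sigma\cong E$ its zero section. It is
classical that $B_r$ has no nonconstant functions, and the same calculation gives
its cohomology.

\begin{proposition}\label{prop:cohB}
For every variety $S$ and every finite prime field $A$, the restriction map
$H^*(S\times B_r,A)\to H^*(S\times\sigma,A)$ is an isomorphism.
\end{proposition}
\begin{proof}
For $A=\F_\ell$ this is homotopy invariance. For $m>0$ the line bundle $N^{-m}$ is
nontrivial of degree zero, so $H^*(E,N^{-m})=0$. Hence
$H^*(B_r,\OO)=H^*(\sigma,\OO)$, and by the K\"unneth formula
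$H^*(S\times B_r,\OO)=H^*(S\times\sigma,\OO)$. The case $A=\F_p$ now follows from
the Artin-Schreier sequence.
\end{proof}

To control nonabelian coverings we use the principle that three disjoint,
numerically proportional, effective divisors come from a fibration, see
\cite{Totaro} and \cite{BPS}. The following lemma is all that we need of it.

\begin{lemma}\label{lem:pairing}
Let $h:Y\to E$ be a morphism from a smooth connected projective surface. For
divisors $D,D'$ on $Y$ put $\langle D,D'\rangle:=h_*(D\cdot D')\in\CH_0(E)=\Pic E$.
If $D$ and $D'$ are numerically trivial, then $\langle D,D'\rangle$ is torsion.
\end{lemma}
\begin{proof}
After passing to multiples, the classes of $D$ and $D'$ are points of the abelian
variety $P:=\Pic^{0,\red}_{Y/k}$. Let $C\subset Y$ be an integral curve with
normalization $\tilde C$, and let $L\in P(k)$. If $h(C)$ is a point, then
$\langle L,C\rangle=0$. Otherwise $\langle L,C\rangle$ is the norm of
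$L|_{\tilde C}$ along $\tilde C\to E$. So $L\mapsto\langle L,D'\rangle$ is induced
by a homomorphism of abelian varieties $P\to\Pic^0_{E/k}$.

If $nL=0$ with $n>0$, write $D'=nD''$ in the divisible group $P(k)$. Then
$\langle L,D'\rangle=\langle nL,D''\rangle=0$. Torsion points are dense in $P$, so
the homomorphism vanishes.
\end{proof}

\begin{proposition}\label{prop:piB}
The map $\pi_1(\sigma)\to\pi_1(B_r)$ is an isomorphism.
\end{proposition}
\begin{proof}
It is injective, as $\sigma$ is a retract of $B_r$. For surjectivity, let
$f:Y\to B_r$ be a connected finite \'etale covering, of degree $d$. We have to
show that $f^{-1}(\sigma)$ is connected.

First let $r=1$, and suppose that $f^{-1}(\sigma)$ has two distinct components
$\sigma_1,\sigma_2$, of degrees $d_1,d_2$ over $E$. Complete $B_1$ to a ruled
surface $\bar B$ by adding a section $\sigma_\infty$. Its self-intersection is
$-\deg N=0$. By resolution of singularities for surfaces, $f$ extends to a
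morphism $\bar f:\bar Y\to\bar B$ from a smooth projective surface, with
$\bar f^{-1}(B_1)=Y$. Let $h:\bar Y\to E$ be the projection, $\Phi$ the pullback
of a point of $E$, and $\Sigma:=\bar f^*\sigma_\infty$.

The divisors $\sigma_1,\sigma_2,\Sigma$ are pairwise disjoint, and the normal
bundle of $\sigma_i$ is the pullback of $N$. So all three have self-intersection
zero, and their intersection numbers with $\Phi$ are $d_1,d_2,d$. Put
\[D:=d_2\sigma_1-d_1\sigma_2,\qquad D':=d\sigma_1-d_1\Sigma.\]
Both divisors have square zero, and both are orthogonal to $\Phi+\Sigma$, whose
square is $2d>0$. By the Hodge Index Theorem they are numerically trivial. But
\[\langle D,D'\rangle=dd_2\langle\sigma_1,\sigma_1\rangle=dd_1d_2[N]\]
is not torsion, which contradicts Lemma \ref{lem:pairing}.

For general $r$ let $K:=k(a_2,\ldots,a_r)$ be a rational function field. The
morphism
\[(B_1)_K\longrightarrow B_r,\qquad x\longmapsto(x,a_2x,\ldots,a_rx),\]
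is an isomorphism on function fields. As $Y$ is irreducible, its pullback to
$(B_1)_K$ is connected. The case $r=1$ over $\overline K$ and the homotopy exact
sequence show that $\pi_1(\sigma_K)\to\pi_1((B_1)_K)$ is surjective. Hence
$f^{-1}(\sigma)_K$ is connected, and so is $f^{-1}(\sigma)$.
\end{proof}

\section{\'Etale Contractible Normal Varieties}\label{sec:normal}
Let $r\geq2$ and $B:=B_r$. We blow up $B$ twice. The first blow-up makes the
normal bundle of $\sigma$ negative, and the second one produces curves whose
contraction removes all the new homology.

Choose distinct points $e_1,\ldots,e_r\in E(k)$ and distinct elements
$a,b\in k^\times$. For each $i$ choose an affine open neighborhood $E_i$ of $e_i$
which contains no other $e_j$, on which $N$ is trivial, and on which the ideal of
$e_i$ is generated by a function $t$. Then $B|_{E_i}=E_i\times\A^r$, with linear
coordinates $x_1,\ldots,x_r$ corresponding to the summands of $N^{\oplus r}$. Let
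$y$ be one of the coordinates $x_j$ with $j\neq i$. We suppress the dependence of
this local notation on $i$.

Let $\tilde B\to B$ be the blow-up along the $r$ disjoint subvarieties
$\{t=x_i=0\}\cong\A^{r-1}$. Over $E_i$ it is the hypersurface
\[\{tV=(x_i-t)T\}\subset E_i\times\A^r\times\PP^1,\]
where $[T:V]$ are the coordinates on $\PP^1$. Write $G_i\cong\PP^1\times\A^{r-1}$
for the exceptional divisor over $e_i$, and $H_i:=\OO(-G_i)$. Over $E_i$ we have
$H_i\cong\OO(1)$. The chart $T\neq0$ is $E_i\times\A^r$, with coordinates
\[w:=V/T=x_i/t-1\qquad\text{and}\qquad x_j\quad(j\neq i),\]
and in it $G_i=\{t=0\}$. On this chart define
\begin{equation}\label{eq:ideal}
u:=t-(y-a)(y-b)w-(y-a)w^2,\qquad\mathfrak a_i:=(u,w^3).
\end{equation}
The support $Z_i=\{t=w=0\}\cong\A^{r-1}$ of $\OO/\mathfrak a_i$ is a section of
$G_i\to\A^{r-1}$. It is therefore closed in $\tilde B$, and we regard
$\mathfrak a_i$ as an ideal sheaf on $\tilde B$, trivial away from $Z_i$.

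Let $X\to\tilde B$ be the blow-up of all the $\mathfrak a_i$. We write
$A_i:=\mathfrak a_i\OO_X$, and denote the pullback of $H_i$ to $X$ by the same
letter. Along $Z_i$ the functions $u$, $w$ and $x_j$ ($j\neq i$) are \'etale
coordinates. So $(u,w^3)$ is a regular sequence, and the preimage of $Z_i$ in $X$
is a $\PP^1$-bundle over $Z_i$, on whose fibers $A_i$ has degree one. The blow-up
of $(u,w^3)$ in $\Spec k[u,w]$ has the two normal charts $\Spec k[w,u/w^3]$ and
$\Spec k[u,v,w]/(uv-w^3)$. Hence $X$ is normal.

By \eqref{eq:ideal}, the restriction of $\mathfrak a_i$ to a line
$\PP^1\times\{\text{point}\}\subset G_i$ is $(w^\nu)$, where
\begin{equation}\label{eq:lengths}
\nu=3\ \text{ if }y=a,\qquad\nu=2\ \text{ if }y=b,\qquad\nu=1\ \text{ otherwise.}
\end{equation}
On the strict transform of this line, $H_i$ has degree $1$ and $A_i$ has degree
$-\nu$. Let $\Gamma_{i,3}$ and $\Gamma_{i,2}$ be the strict transforms in $X$ of
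$G_i\cap\{y=a\}$ and $G_i\cap\{y=b\}$. The restrictions of $\mathfrak a_i$ to
these two subvarieties are the invertible ideals $(w^3)$ and $(w^2)$, so
\[\Gamma_{i,m}\cong\PP^1\times\A^{r-2}\qquad(m=2,3).\]
Over $E_i$, the strict transform of $\sigma$ in $\tilde B$ is given by $w=-1$ and
$x_j=0$ for $j\neq i$. It avoids the $Z_i$, so it lifts isomorphically to $X$, and
we continue to call it $\sigma$. As $0,a,b$ are distinct, the closed subvarieties
$\sigma$ and $\Gamma_{i,m}$ of $X$ are pairwise disjoint. Let $\Gamma$ be their
union.

\begin{proposition}\label{prop:contract}
There is a proper birational morphism $c:X\to U$ to a normal variety, which is an
isomorphism outside $\Gamma$, and whose fibers of positive dimension are, as sets,
the curve $\sigma$ and the fibers of the projections $\Gamma_{i,m}\to\A^{r-2}$.
\end{proposition}
\begin{proof}
For each component of $\Gamma$ we produce a morphism as in Lemma \ref{lem:glue}.

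Fix $i$. Let $W_3:=E_i\times\A^r\subset B$, and let $W_2\subset W_3$ be the open
subset $y\neq a$. We claim that $\mathfrak a_i\otimes\OO(m)$ is generated by two
sections on the preimage of $W_m$ in $\tilde B$. View $u$ as a quadratic
polynomial in $w$ with coefficients in $\OO(W_m)$. For $m=3$ take the sections
$T^3u$ and $V^3$. They generate on $T\neq0$ by definition. Along $T=0$ the ideal
$\mathfrak a_i$ is trivial and $V^3$ generates. For $m=2$ the leading coefficient
of $u$ is a unit. So $\mathfrak a_i=(u,u')$, where $u'$ is the remainder of $w^3$
under division by $u$, a polynomial of degree at most one. Take the sections
$T^2u$ and $T^2u'$. They generate on $T\neq0$, and along $T=0$ the first one
equals the generator $-(y-a)V^2$. This proves the claim.

The pullbacks of these sections generate $A_i\otimes H_i^m$ on the preimage
$\Omega\subset X$ of $W_m$, and so they define a proper morphism
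$\Omega\to W_m\times\PP^1$. It contracts exactly those integral curves in fibers
of $\Omega\to W_m$ on which $A_i\otimes H_i^m$ has degree zero. An integral curve
in such a fiber is either a fiber of $X\to\tilde B$, where the degree is $1$, or
the strict transform of a line in $G_i$, where the degree is $m-\nu$. By
\eqref{eq:lengths} the contracted curves are the fibers of
$\Gamma_{i,m}\to\A^{r-2}$.

It remains to treat $\sigma$. Let $B^-\subset\tilde B$ be the complement of the
strict transforms of the fibers of $B$ over $e_1,\ldots,e_r$. Over $E_i$ this is
the chart $T\neq0$, with linear coordinates $x_i/t$ and $x_j$ ($j\neq i$). Hence
\[B^-=\Spec_E\Sym(L_1\oplus\cdots\oplus L_r),\qquad L_i:=N^{-1}(e_i),\]
and $\sigma$ is its zero section. Each $L_i^2$ has degree two, so it is generated
by two sections. Together these sections are $2r$ functions on $B^-$, which define
a finite morphism $B^-\to E\times\A^{2r}$. We get a proper morphism
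$g:B^-\to\A^{2r}$ with $g^{-1}(0)=\sigma$ as sets. A complete integral curve in
$B^-$ dominates $E$. Its coordinates are sections of the pullbacks of the negative
line bundles $L_i^{-1}$, so it equals $\sigma$. Thus $g$ is quasi-finite outside
$\sigma$. Finally, remove from $\A^{2r}$ the closed sets $g(Z_i\cap B^-)$, which
do not contain $0$, and remove their preimages from $B^-$. What is left of $B^-$
is an open neighborhood of $\sigma$ in $X$, with a proper morphism of the required
kind.
\end{proof}

\begin{proposition}\label{prop:piU}
The variety $U$ satisfies $\pi_1(U)=1$. For every variety $S$, restriction to
$S\times c(\sigma)$ is an isomorphism $H^*(S\times U,\F_p)\cong H^*(S,\F_p)$.
\end{proposition}
\begin{proof}
The morphism $X\to B$ is an isomorphism over an open subset $B^\circ$ whose
complement in $B$ has codimension two. In the sequence
$\pi_1(B^\circ)\to\pi_1(X)\to\pi_1(B)$ the first map is surjective, as $X$ is
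normal, and the composition is bijective by purity of the branch locus. So
$\pi_1(X)\cong\pi_1(B)$, and $\pi_1(\sigma)\to\pi_1(X)$ is surjective by
Proposition \ref{prop:piB}. The map $\pi_1(X)\to\pi_1(U)$ is also surjective,
because $c$ is birational and $U$ is normal. Since $c(\sigma)$ is a point,
$\pi_1(U)=1$.

Now take coefficients in $\F_p$. Then $H^j(\PP^1)=0$ for $j>0$. By proper base
change, a proper morphism whose reduced geometric fibers are points or projective
lines induces an isomorphism on cohomology, also after taking the product with
$S$. This applies to $X\to\tilde B$, to $\tilde B\to B$, and to
$\Gamma_{i,m}\to c(\Gamma_{i,m})$. With Proposition \ref{prop:cohB} we get
\[H^*(S\times X)\cong H^*(S\times\sigma),\qquad
H^*(S\times c(\Gamma_{i,m}))\cong H^*(S\times\Gamma_{i,m}).\]
Hence $H^j(S\times X)\oplus H^j(S\times c(\Gamma))\to H^j(S\times\Gamma)$ is
surjective for all $j$, and its kernel projects isomorphically onto
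$H^j(S\times c(\sigma))$. We conclude by Lemma \ref{lem:MV}.
\end{proof}

\begin{proposition}\label{prop:ell}
For every prime $\ell\neq p$ and every $j>0$ we have $H^j(U,\F_\ell)=0$.
\end{proposition}
\begin{proof}
We omit the coefficients. For both blow-ups, the reduced center is a disjoint
union of $r$ affine spaces, and its preimage is a $\PP^1$-bundle over it. The
higher cohomology of the $i$-th such bundle is spanned by $c_1(H_i)$, respectively
by $c_1(A_i)$. Two applications of Lemma \ref{lem:MV}, together with
$H^*(B)=H^*(E)$, show that $H^j(X)=0$ for $j\geq3$, that
$H^1(X)\cong H^1(\sigma)$, and that $H^2(X)$ has the basis
\[\phi,\qquad c_1(H_i),\ c_1(A_i)\quad(1\leq i\leq r),\]
where $\phi$ is the pullback of the class of a point of $E$.

We claim that $H^j(X)\to H^j(\Gamma)$ is bijective for all $j>0$. Only $j=2$
requires an argument. Identify $H^2(\Gamma)$ with $\F_\ell^{2r+1}$ by taking
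degrees on $\sigma$ and on one line in each $\Gamma_{i,m}$. The class $\phi$ has
degree $1$ on $\sigma$ and degree $0$ on all the lines. The line bundles $H_i$ and
$A_i$ are trivial on $\Gamma_{i',m}$ for $i'\neq i$, and their degrees on the
lines of $\Gamma_{i,2}$ and $\Gamma_{i,3}$ form the matrix
\[\begin{pmatrix}1&-2\\1&-3\end{pmatrix}\]
of determinant $-1$. So the restriction map is block triangular with invertible
diagonal blocks, and the claim follows.

A section of $\Gamma_{i,m}\to\A^{r-2}$ gives a morphism
$\A^{r-2}\to c(\Gamma_{i,m})$ which is proper and bijective on geometric points,
hence a universal homeomorphism. Thus $H^j(c(\Gamma))=0$ for $j>0$, and
$H^0(c(\Gamma))\cong H^0(\Gamma)$. The assertion follows from Lemma \ref{lem:MV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Take $r=n-1$. The variety $U$ of Proposition \ref{prop:contract} is integral and
normal of dimension $n$. By Propositions \ref{prop:piU} and \ref{prop:ell} it is
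simply connected, and its higher cohomology with coefficients in any finite prime
field vanishes. By Theorem \ref{thm:AM} it is \'etale contractible.
\end{proof}

\section{Varieties with Prescribed \'Etale Homotopy Type}\label{sec:types}
Let $U$ be one of the varieties just constructed. The K\"unneth formula fails in
general for the fundamental group and the $\F_p$-cohomology of non-proper
varieties, so we first check that it holds here.

\begin{lemma}\label{lem:powers}
For every $m\geq0$ the variety $U^m$ is \'etale contractible.
\end{lemma}
\begin{proof}
The powers of $U$ are integral and normal. Assume that $S:=U^{m-1}$ is
contractible. The higher $\F_p$-cohomology of $S\times U$ vanishes by Proposition
\ref{prop:piU}, and the higher $\F_\ell$-cohomology vanishes by the K\"unneth
formula \cite[Th.~finitude, 1.11]{SGA45}.

Let $Y\to S\times U$ be a connected finite \'etale covering, and let $K$ be the
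function field of $S$. Then $Y$ is irreducible, so its restriction to $U_K$ is
connected. The line bundle $N$ remains non-torsion over $\overline K$, so the
proof of Proposition \ref{prop:piU} gives $\pi_1(U_{\overline K})=1$. Hence this
restriction is $U_{K'}$ for a finite separable field extension $K'/K$. For
$u\in U(k)$ the covering $Y$ splits over $S\times\{u\}$, which forces $K'=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
It suffices to treat a connected finite simplicial complex $\Delta$, with vertices
$1,\ldots,m$. We use its standard cubical subdivision. Let $P$ be the set of pairs
$(I,J)$, where $J$ is a simplex of $\Delta$ and $\emptyset\neq I\subset J$. To
such a pair attach the face
\[\{z:\ z_i=1\text{ for }i\in I,\ \ z_i=0\text{ for }i\notin J\}\subset[0,1]^m.\]
Radial projection identifies the union of these faces with $\Delta$. So if we
order $P$ by inclusion of faces, then the nerve of $P$ is homeomorphic to
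$\Delta$. Give $P$ the topology whose closed sets are those stable under passing
to smaller faces. Sheaves on $P$ are then functors on the poset $P$, and the
homotopy type of this topos is that of the nerve, see \cite{Moerdijk}.

Choose distinct points $u_0,u_1\in U(k)$, and put
\[U_{I,J}:=\{z:\ z_i=u_1\text{ for }i\in I,\ \ z_i=u_0\text{ for }i\notin J\}
\subset U^m.\]
Let $M$ be the union of the $U_{I,J}$ for $(I,J)\in P$, with its reduced
structure. The map
\[\rho:M\to P,\qquad z\mapsto\bigl(\{i:z_i=u_1\},\{i:z_i\neq u_0\}\bigr)\]
is continuous, because the preimage of the closure of $(I,J)$ is $U_{I,J}$. It
induces a morphism from the \'etale topos of $M$ to the topos of $P$.

We show by induction on the size of a closed subset $Q\subset P$ that pullback
along $\rho^{-1}(Q)\to Q$ is an equivalence on locally constant sheaves, and
preserves their cohomology. If $Q$ has a largest element $(I,J)$, then
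$\rho^{-1}(Q)=U_{I,J}$ is a power of $U$. By Lemma \ref{lem:powers}, on both sides
all locally constant sheaves are constant and have no higher cohomology. Any other
nonempty $Q$ is a union of two smaller closed subsets $Q_1,Q_2$, and the assertion
holds for $Q_1$, $Q_2$ and $Q_1\cap Q_2$. Apply Lemma \ref{lem:MV} with
$X'=\rho^{-1}(Q_1)$ and $Z=\rho^{-1}(Q_2)$, and its evident analog to $Q$. This
shows that pullback is fully faithful and preserves cohomology. It is also
essentially surjective: a locally constant sheaf on $\rho^{-1}(Q)$ determines
locally constant sheaves on $Q_1$ and $Q_2$ and an isomorphism between them on
$Q_1\cap Q_2$, and these data glue to a locally constant sheaf on $Q$.

For $Q=P$, Theorem \ref{thm:AM} shows that $\rho$ is a weak equivalence.
\end{proof}

\section{The Non-Normal Case}\label{sec:nonnormal}
We will use pinching \cite[Thm.~5.4]{Ferrand}. Let $X'$ and $Z$ be varieties in
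which every finite set of points lies in an affine open subset, let $Z'\subset X'$
be a closed subscheme, and let $Z'\to Z$ be finite. Then the pushout
$X=X'\sqcup_{Z'}Z$ is a variety with the same property. Moreover $Z$ is closed in
$X$, and $X'\to X$ is finite, is an isomorphism over $X\setminus Z$, and has $Z'$
as the preimage of $Z$.

Let $\lambda\in k^\times$ be an element of infinite order, and let
$Y:=\PP^1\times\A^1$, with coordinates $(z,x)$. Form $Y_1$ by identifying $(0,x)$
with $(\infty,\lambda x)$. This is the total space of a non-torsion line bundle of
degree zero on a nodal cubic. Its zero section $C$ is the image of
$\PP^1\times\{0\}$. The reduced image $C'$ of $\PP^1\times\{1,\lambda\}$ is
disjoint from $C$. It consists of two projective lines meeting in the single node
$(0,1)\sim(\infty,\lambda)$.

Define $C\to\PP^1$ by the function $z/(z+1)^p$, which has degree $p$ and vanishes
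at $0$ and $\infty$. Define $C'\to\PP^1$ by $z$ on $\PP^1\times\{1\}$ and by
$z^{-2}$ on $\PP^1\times\{\lambda\}$. Let $S$ be obtained from $Y_1$ by pinching
along
\[C\sqcup C'\longrightarrow\PP^1\sqcup\PP^1.\]
It is an integral surface with normalization $Y$.

\begin{proposition}\label{prop:surface}
The surface $S$ is \'etale contractible.
\end{proposition}
\begin{proof}
Let $A$ be a prime field. We first show that $H^*(Y_1,A)\to H^*(C,A)$ is an
isomorphism, by comparing the sequences of Lemma \ref{lem:MV} for $Y\to Y_1$ and
$\PP^1\to C$. If $A\neq\F_p$, restriction to $x=0$ is an isomorphism on the
cohomology of $Y$ and of $\A^1$, and the claim follows. If $A=\F_p$, then
$H^*(Y,A)=H^*(\A^1,A)$, and the first sequence reduces to
\[\cdots\to H^j(Y_1,A)\to H^j(\A^1,A)\xrightarrow{1-\lambda^*}H^j(\A^1,A)\to\cdots.\]
The second one is the same sequence with $\A^1$ replaced by its origin. The only
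higher cohomology group of $\A^1$ is $H^1(\A^1,\F_p)$, the cokernel of
$g\mapsto g^p-g$ on $xk[x]$. As $\lambda$ has infinite order, $1-\lambda^*$ is
bijective on $xk[x]$, hence on this cokernel. This proves the claim.

Now consider
\[H^j(Y_1,A)\oplus H^j(\PP^1\sqcup\PP^1,A)\longrightarrow H^j(C\sqcup C',A).\]
This map is surjective for $j=0$ and bijective for $j=1$. For $j\geq2$ both sides
vanish, unless $j=2$ and $A=\F_\ell$. In that case the degrees of the three
standard generators of the source on the three components of $C\sqcup C'$ are
$(1,1,1)$, $(p,0,0)$ and $(0,1,2)$. The determinant is $-p$, so the map is again
bijective. By Lemma \ref{lem:MV} we get $H^j(S,A)=0$ for $j>0$.

Let $\mathcal T$ be a torsor on $S$ under a discrete group. As $Y$ is normal and
$\pi_1(Y)=\pi_1(\A^1)$, its pullback to $Y$ comes from a torsor $\mathcal T_0$ on
$\A^1$ with finite monodromy. The gluing gives
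$\mathcal T_0\cong\lambda^*\mathcal T_0$. Let $f:W\to\A^1$ be the Galois covering
defined by the kernel of the monodromy. Then multiplication by $\lambda$ lifts to
an automorphism $\tau$ of $W$, necessarily of infinite order. On the smooth
completion of $W$, some power $\tau^m$ fixes a point over $0$ and a point over
$\infty$. A pointed curve of positive genus has only finitely many automorphisms,
so this completion is $\PP^1$. Choose a coordinate $s$ for which the two points
are $0$ and $\infty$. Then $\tau^m(s)=\mu s$ with $\mu$ of infinite order, and
$f(\mu s)=\lambda^mf(s)$. So $f$ is a monomial. It vanishes and is \'etale at
$s=0$, so it has degree one. Hence $\mathcal T$ is trivial on $Y$.

By Lemma \ref{lem:MV}, the set $\mathcal T(Y_1)$ is the equalizer of the two
restriction maps $\mathcal T(Y)\rightrightarrows\mathcal T(\A^1)$. As $\mathcal T$
is constant on $Y$ and on $\A^1$, restriction to $x=0$ identifies this equalizer
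with $\mathcal T(C)$. The latter set is nonempty, because $C\to S$ factors through
$\PP^1$. Finally $\mathcal T(\PP^1\sqcup\PP^1)\to\mathcal T(C\sqcup C')$ is
bijective, since $\mathcal T$ is constant on each $\PP^1$, and $C$ and $C'$ are
connected. So $\mathcal T(S)=\mathcal T(Y_1)\neq\emptyset$, and Theorem
\ref{thm:AM} applies.
\end{proof}

From now on $k$ is any algebraically closed field of characteristic $p>0$. For a
simplicial scheme $X_\bullet$ we write
$\Pic X_\bullet=H^1(X_\bullet,\OO^\times)$, which is the same in the Zariski and
in the \'etale topology.

\begin{theorem}[{\cite[Thm.~3.2, Cor.~3.5]{Ramachandran},
\cite[Prop.~2.3]{Kindler}}]\label{thm:simplicial}
Let $X_\bullet$ be a simplicial $k$-scheme with all $X_n$ smooth and projective.
Then $\Pic X_\bullet$ has a subgroup $G(k)$, with $G$ a semi-abelian variety, such
that $(\Pic X_\bullet)/G(k)$ is finitely generated.
\end{theorem}

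The finite generation argument in the next proof adapts
\cite[Props.~2.6, 3.1]{Kindler} to arbitrary singularities. The use of
Artin-Schreier theory is as in \cite{HSS}.

\begin{proposition}\label{prop:sections}
Let $U$ be a connected variety such that
\[H^1(U,\F_p)=H^1(U,\F_\ell)=H^2(U,\F_\ell)=0\]
for some prime $\ell\neq p$. Then a section of a line bundle on $U$ vanishes
either at every point or at no point.
\end{proposition}
\begin{proof}
By \cite[\S1, Thm.~4.1]{deJong} and \cite[6.2]{HodgeIII} there are a proper
hypercovering $U_\bullet\to U$ and a morphism $j:U_\bullet\to X_\bullet$ such that
each $X_n$ is smooth and projective, and each $j_n$ is a dense open immersion. By
cohomological descent, $U_\bullet$ and $U$ have the same cohomology with finite
coefficients.

We first work in the Zariski topology. The local rings of the $X_n$ are factorial,
so $R^1j_*\OO^\times=0$. On $X_n$ the sheaf $\mathcal D:=j_*\OO^\times/\OO^\times$
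is the direct sum of the constant sheaves $\Z$ on the finitely many prime divisors
contained in $X_n\setminus U_n$. It is flasque, and its group of global sections
is finitely generated. So the outer terms of the exact sequence
\[H^0(X_\bullet,\mathcal D)\to\Pic X_\bullet\to\Pic U_\bullet\to
H^1(X_\bullet,\mathcal D)\]
are finitely generated.

By the Kummer sequence, multiplication by $\ell$ is bijective on $\Pic U_\bullet$.
Let $G$ be as in Theorem \ref{thm:simplicial}. The $\ell$-power torsion of $G(k)$
lies in the finitely generated kernel of $\Pic X_\bullet\to\Pic U_\bullet$, so it
is finite, and $G=0$. Hence $\Pic X_\bullet$ and $\Pic U_\bullet$ are finitely
generated. Being $\ell$-divisible, $\Pic U_\bullet$ is finite.

Let $R:=H^0(U_\bullet,\OO)\subset\OO(U_0)$. By the Artin-Schreier sequence every
$f\in R$ equals $g^p-g$ for some $g\in R$. If $f$ has a pole of order $m>0$ along
a prime divisor of $X_0$, then $g$ has a pole of order $m/p$ along it, and
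iterating gives a contradiction. So the elements of $R$ extend to $X_0$, and are
locally constant.

Now let $s$ be a section of a line bundle $L$ on $U$. For some $m>0$ the pullback
of $L^m$ to $U_\bullet$ is trivial, and $s^m$ pulls back to an element of $R$. The
zero set of $s$ therefore has open and closed preimage in $U_0$. As $U_0\to U$ is
proper and surjective, this zero set is open and closed in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonnormal}]
If $k$ is not algebraic over $\F_p$, then $k^\times$ has an element of infinite
order, and the first assertion is Proposition \ref{prop:surface}. A
quasi-projective variety of positive dimension has a hyperplane section which
contains one closed point and misses another. So the second assertion follows from
Proposition \ref{prop:sections}. It covers curves, as these are quasi-projective.
\end{proof}

\begin{remark}\label{rem:end}
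Both constructions need a line bundle of degree zero and infinite order on a curve
of arithmetic genus one. Over $\overline{\F}_p$ there is none. With a torsion line
bundle the varieties $B_r$ and $Y_1$ acquire nonconstant functions, and their
first cohomology with coefficients in $\F_p$ becomes infinite. We do not know
whether an \'etale contractible variety of positive dimension exists over
$\overline{\F}_p$. By Proposition \ref{prop:sections} it would, like the examples
above, carry no nonempty effective Cartier divisor.
\end{remark}

\end{document}
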